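\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hloc}{H_{\mathrm{loc}}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\CLE}{CLE}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\inrad}{inrad}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Var}{Var}
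\DeclareMathOperator{\supp}{supp}

\title{The conformal loop ensemble nesting field\\ as a martingale limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miller, Watson, and Wilson proved that for $8/3<\kappa<8$ the centered number
of $\CLE_\kappa$ loops around a ball of radius $\eps$, regarded as a function
of the center of the ball, has a conformally invariant distributional limit
as $\eps\to0$. The loops may carry i.i.d.\ weights of finite variance. We
give a short proof of this theorem. We construct the limit from a martingale,
indexed by nesting depth, in which the weight of each loop is compensated by
a multiple of the drop in log conformal radius. This martingale is exactly
conformally invariant, and the classical renewal theorem shows that it has
the same limit as the loop counts. The argument yields almost sure
convergence in $\Hloc^{-s}$ for every $s>1$, with $\eps$ tending to $0$
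through all real values.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}
\label{sec::intro}

For $\kappa\in(8/3,8)$, the conformal loop ensemble $\CLE_\kappa$ is a random
countable family $\Gamma$ of nested, non-crossing loops in a simply connected
domain $D\subsetneq\C$, whose law is conformally invariant \cite{She,SW}. It
is the proved or conjectured scaling limit of the interfaces in many critical
lattice models. A typical point of $D$ lies inside infinitely many loops, so
the depth of nesting can only be measured after a cutoff.

Fix a probability measure $\mu$ on $\R$ with finite second moment and mean
$m$. Given $\Gamma$, attach to its loops i.i.d.\ weights
$\xi=(\xi_\cL)_{\cL\in\Gamma}$ with law $\mu$. Write $\cN_z(\eps)$ for the
number of loops surrounding the ball $B(z,\eps)$, and set
\begin{equation}\label{eq::h_eps}
\cS_z(\eps)=\sum_{\cL\text{ surrounds }B(z,\eps)}\xi_\cL\,,
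\qquad
h_\eps(z)=\cS_z(\eps)-\E[\cS_z(\eps)]\,.
\end{equation}
The main theorem of Miller, Watson, and Wilson \cite[Theorem~1.1]{MWW} says
that $h_\eps$ converges to a conformally invariant random distribution, the
\emph{weighted nesting field}. We give a new proof of it, in the slightly
stronger form below. The local Sobolev spaces $\Hloc^{-s}(D)$ are recalled in
Section~\ref{sec::sobolev}. For a distribution $h$ on $D$ and a conformal map
$\varphi$ of $D$, the distribution $h\circ\varphi^{-1}$ on $\varphi(D)$ is
given by
$\ang{h\circ\varphi^{-1},f}=\ang{h,|\varphi'|^2\,f\circ\varphi}$.

\begin{theorem}\label{thm::main}
Let $\kappa\in(8/3,8)$, let $\mu$ have finite second moment, and let $s>1$.
There is a deterministic function $h$ of weighted loop configurations such
that the following holds for every simply connected domain $D\subsetneq\C$,
when $\Gamma$ is a $\CLE_\kappa$ in $D$ with i.i.d.\ weights $\xi$ of law
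$\mu$.
\begin{enumerate}
\item[(i)] Almost surely, $h=h(\Gamma,\xi)$ belongs to $\Hloc^{-s}(D)$ and
$h_\eps\to h$ in $\Hloc^{-s}(D)$ as $\eps\to0$. In particular, almost surely
$\ang{h_\eps,f}\to\ang{h,f}$ for all $f\in C_c^\infty(D)$.
\item[(ii)] Almost surely, for every conformal map $\varphi$ from $D$ onto
another simply connected domain,
\[
h(\varphi(\Gamma),\xi)=h(\Gamma,\xi)\circ\varphi^{-1}\,,
\]
where on the left the loop $\varphi(\cL)$ carries the weight $\xi_\cL$.
\end{enumerate}
\end{theorem}

Taking $s=2+\delta$ gives \cite[Theorem~1.1]{MWW}. In that paper, almost sure
convergence in the Sobolev topology is obtained for $s>2$ along geometric
sequences of radii \cite[Theorem~6.2]{MWW}. Basok and Izyurov \cite{BI}, who
use the construction of \cite{MWW} in their study of the double-dimer model,
observed that it also gives convergence in probability for $s>1$.

The function $h$ is explicit. Let $\cL_z^k$ be the $k$th outermost loop
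surrounding $z$, and let $U_z^k$ be the component of $D\setminus\cL_z^k$
containing $z$, with $U_z^0=D$. Writing $\CR$ for conformal radius, put
\[
W_n(z)=\log\frac{\CR(z;D)}{\CR(z;U_z^n)}\,.
\]
For fixed $z$ this is a random walk, and we let $1/\nu$ be its mean step. We
define the \emph{compensated step nesting sequence} by
\begin{equation}\label{eq::M}
M_n(z)=\sum_{k=1}^n\xi_{\cL_z^k}-m\nu\,W_n(z)\,.
\end{equation}

\begin{theorem}\label{thm::step}
In the setting of Theorem~\ref{thm::main}, almost surely $M_n\to h$ in
$\Hloc^{-s}(D)$ as $n\to\infty$.
\end{theorem}

When $m=0$, the sequence $M_n$ is the step nesting sequence of \cite{MWW}, so
Theorems~\ref{thm::main} and~\ref{thm::step} also contain
\cite[Theorem~1.2 and Proposition~7.2]{MWW}.

The proof in \cite{MWW} compares $h_\eps$ with $h_{\eps'}$, and bounds the
integrated covariance of their difference by a power of $\eps$. This uses
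moment estimates for the number of loops around two points, an exponentially
fast coupling of renewal processes, a quantitative coupling with full-plane
CLE, and estimates on the shape of loops from \cite{MWW2}. Conformal
invariance is then proved by a further argument. We use none of these
ingredients, and we do not reprove them. We compare $h_\eps$ with $M_n$
instead, where $n\approx\sqrt{\log(1/\eps)}$. Given the first $n$ generations
of loops, the conditional mean of $h_\eps$ is $M_n+o(1)$ by the renewal
theorem. This error has a deterministic bound, outside an event of very small
probability, so we need no rate for it. The fluctuations of $h_\eps$ about
its conditional mean are independent in different domains $U_z^n$. They
average out because these domains have exponentially small expected area.
Finally, conformal invariance can be read off from \eqref{eq::M}.

Several of the ideas come from earlier work. From \cite{MWW} we take the use
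of conditional independence after two points are separated, the second moment
bound on Fourier transforms, and the use of monotonicity in $\eps$ after
splitting the weights into positive and negative parts. At a single point,
\eqref{eq::M} is Wald's martingale, whose exponential version appears in
\cite[Section~3]{MWW}. For $\kappa=4$ and symmetric Bernoulli weights, $M_n$
is the martingale approximation of the Gaussian free field due to Miller and
Sheffield; see \cite{ASW}. Powers of conformal radii serve as compensators
for exponential functionals of nested loops in \cite{APS}, following
A\"{\i}d\'ekon, and in \cite{HL}. The scheme of conditioning on an earlier
generation, and treating the conditional mean by renewal theory and the
remainder by summable moment bounds, is modeled on Nerman's strong law for
general branching processes \cite{Ner}. What we add is the observation that
\eqref{eq::M}, viewed as a field, converges to the nesting field for every
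weight law, together with short proofs of the two estimates needed to see
this (Lemmas~\ref{lem::area} and~\ref{lem::mean}).

\subsection*{Outline}
Section~\ref{sec::cle} lists the facts about CLE that we use and proves the
area estimate. Section~\ref{sec::mean} finds the mean of $\cN_z(\eps)$ up to
$o(1)$. Section~\ref{sec::sobolev} turns the area estimate into a bound on
Sobolev norms. In Section~\ref{sec::step} we construct $h$ as the limit of
$M_n$ and check its conformal invariance, and in Section~\ref{sec::conv} we
show that $h_\eps\to h$. Section~\ref{sec::questions} contains two questions.

\section{Basic CLE estimates}
\label{sec::cle}

Let $U\subsetneq\C$ be simply connected, let $z\in U$, and let
$g\colon\D\to U$ be conformal with $g(0)=z$. Then $\CR(z;U)=|g'(0)|$, and we
write $\inrad(z;U)$ for the distance from $z$ to $\C\setminus U$. We need
Koebe's estimates \cite[Chapter~3]{Law}:
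\begin{gather}
\inrad(z;U)\le\CR(z;U)\le4\inrad(z;U)\,,\label{eq::quarter}\\
\frac{r}{(1+r)^2}\le\frac{|g(\zeta)-z|}{|g'(0)|}\le\frac{r}{(1-r)^2}
\qquad\text{for }|\zeta|=r<1\,.\label{eq::growth}
\end{gather}

We call $\cL_z^n$ a loop of \emph{generation} $n$, and $U_z^n$ a \emph{cell}
of generation $n$. Cells are open and simply connected,
$U_z^{n+1}\subset U_z^n$, and two cells of one generation are equal or
disjoint. (For $\kappa>4$ a loop surrounds the points about which it has
nonzero winding number, and it may surround many cells of its own generation.
This will make no difference.) The loops surrounding $B(z,\eps)$ are the
$\cL_z^k$ for which $B(z,\eps)\subset U_z^k$. Let $\cF_n$ be the
$\sigma$-algebra generated by the loops of generation at most $n$ and their
weights.

We use only the following three facts about $\CLE_\kappa$. The first two
belong to its construction \cite{She,SW}; see also
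\cite[Proposition~1]{SSW}. The third is contained in the explicit formula of
Schramm, Sheffield, and Wilson \cite[Theorem~1]{SSW}.
\begin{enumerate}
\item[(A)] \emph{Conformal invariance.} The image of a $\CLE_\kappa$ in $D$
under a conformal map $\varphi$ is a $\CLE_\kappa$ in $\varphi(D)$.
\item[(B)] \emph{Nesting.} Almost surely there is more than one cell of
generation $1$, and each fixed point almost surely lies in a cell of every
generation. Given $\cF_n$, the weighted loops of later generations form
independent weighted $\CLE_\kappa$'s in the cells of generation $n$.
\item[(C)] \emph{Conformal radius.} For a $\CLE_\kappa$ in $\D$, the variable
$T=-\log\CR(0;U_0^1)$ has a density on $(0,\infty)$, and
$\E[e^{\lambda T}]<\infty$ for some $\lambda>0$.
\end{enumerate}
By (A) and (B), for fixed $z$ the increment $W_{n+1}(z)-W_n(z)$ is
independent of $\cF_n$ and has the law of $T$. Thus $\nu=1/\E[T]$. All the
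random fields below are jointly measurable in $z$ and the configuration.
Almost surely they are defined for almost every $z$, by Fubini's theorem.

\begin{lemma}\label{lem::area}
There is $\rho=\rho(\kappa)\in(0,1)$ with the following property. For each
compact $K\subset D$ there is $C<\infty$ such that
\[
\E[\area(U_z^n\cap K)]\le C\rho^n\qquad\text{for all $z\in D$ and $n\ge0$.}
\]
\end{lemma}

\begin{proof}
We first find $a\in(0,1)$ and $p>0$ such that, for a $\CLE_\kappa$ in $\D$,
\begin{equation}\label{eq::separate}
\P[w\notin U_0^1]\ge p\qquad\text{whenever }a\le|w|<1\,.
\end{equation}
Cells are open and there is more than one of generation $1$. Hence some two
deterministic points lie in different such cells with positive probability,
which we call $2p$. By (A) we may take these points to be $a$ and $-a$. If
$|w|\ge a$, then by continuity there is a point $v$ on the imaginary axis
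whose hyperbolic distance to each of $\pm a$ equals the hyperbolic distance
from $0$ to $w$. So automorphisms of $\D$ carry the pair $(0,w)$ to $(v,a)$
and to $(v,-a)$. If $a$ and $-a$ lie in different cells, one of them is
outside $U_v^1$. Therefore $2p\le2\,\P[w\notin U_0^1]$, which is
\eqref{eq::separate}.

Next suppose that $D$ has finite area, and let $g(w)=\sum_k c_kw^k$ map $\D$
conformally onto $D$ with $g(0)=z$. Since
$\area(g(r\D))=\pi\sum_k k|c_k|^2r^{2k}$, we have
$\area(g(a\D))\le a^2\area(D)$. By (A) and \eqref{eq::separate},
\[
\E[\area(D\setminus U_z^1)]\ge p\int_{a\le|w|<1}|g'(w)|^2\,dw
\ge p(1-a^2)\area(D)\,.
\]
Set $\rho=1-p(1-a^2)$. Then $\E[\area(U_z^1)]\le\rho\area(D)$, and applying
this in successive cells by (B) gives $\E[\area(U_z^n)]\le\rho^n\area(D)$.

For general $D$, take a conformal map $\varphi\colon D\to\D$. Then
$\area(U_z^n\cap K)$ is at most $\area(\varphi(U_z^n))/\min_K|\varphi'|^2$,
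and $\E[\area(\varphi(U_z^n))]\le\pi\rho^n$ by (A) and the previous
paragraph.
\end{proof}

\section{Mean nesting estimates}
\label{sec::mean}

The estimates in this section are uniform in the domain, which will let us
apply them in random cells. Fix $z\in D$, drop it from the notation
$W_k(z)$, and put
\[
\ell=\log\frac{\CR(z;D)}{\eps}\,,\qquad
R_k=\log\frac{\CR(z;D)}{\inrad(z;U_z^k)}\,.
\]
By the definition of $\cN_z(\eps)$ and by \eqref{eq::quarter},
\begin{equation}\label{eq::count}
\cN_z(\eps)=\#\{k\ge1:R_k\le\ell\}\,,\qquad W_k\le R_k\le W_k+\log4\,.
\end{equation}
Let $V(x)=\sum_{k\ge0}\P[W_k\le x]$ be the renewal function. It is finite and
nondecreasing, and it vanishes for $x<0$. By (C), the step law is
non-arithmetic and has finite variance, so the renewal theorem
\cite[Section~XI.3, Theorem~1]{Fel} gives
\begin{equation}\label{eq::renewal}
V(x)-\nu x\to v_0:=\tfrac12\nu^2\,\E[T^2]\qquad\text{as }x\to\infty\,.
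\end{equation}

\begin{lemma}\label{lem::second}
We have $\E[\cS_z(\eps)^2]\le C\max(1,\ell)^2$, where $C$ depends only on
$\kappa$ and $\mu$.
\end{lemma}

\begin{proof}
Conditioning on the loops gives
$\E[\cS_z(\eps)^2]\le\E[\cN_z(\eps)^2]\int x^2\,d\mu(x)$. By
\eqref{eq::count},
\[
\E[\cN_z(\eps)^2]\le2\sum_{k,j\ge0}\P[W_k\le\ell,\ W_{k+j}-W_k\le\ell]
=2V(\ell)^2\,.
\]
Now use \eqref{eq::renewal}.
\end{proof}

Write $u(D,z,\eps)=\E[\cN_z(\eps)]$ for the mean count in the domain $D$, so
that $\E[\cS_z(\eps)]=m\,u(D,z,\eps)$.

\begin{lemma}\label{lem::mean}
There is a constant $b=b(\kappa)$ such that
\[
u(D,z,\eps)=\nu\ell+b+o(1)\qquad\text{as }\ell\to\infty\,,
\]
uniformly over all $D$, $z$, and $\eps$ with the given value of $\ell$.
\end{lemma}

\begin{proof}
The idea is that $R_{k+j}$ is nearly the sum of $W_k$ and an independent
variable when $j$ is large. Fix $j\ge1$. For $k\ge0$, let
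$g\colon\D\to U_z^k$ be conformal with $g(0)=z$ and $g'(0)>0$, and put
\[
r=\inrad\big(0;g^{-1}(U_z^{k+j})\big)\,,\qquad Y=-\log r\,.
\]
By (A) and (B), $Y$ is independent of $W_k$, and its law depends only on $j$
and $\kappa$. By \eqref{eq::quarter} and \eqref{eq::count}, both $Y$ and
$R_{k+j}-W_k$ lie in the interval
\begin{equation}\label{eq::interval}
[\,W_{k+j}-W_k,\ W_{k+j}-W_k+\log4\,]\,.
\end{equation}
In particular $Y$ is integrable and $\E[e^{-Y}]\le\E[e^{-T}]^j$. We claim
that
\begin{equation}\label{eq::perturb}
|R_{k+j}-W_k-Y|\le3e^{-Y}\,.
\end{equation}
If $r>1/2$, this follows from \eqref{eq::interval}, as $\log4<3/2$. If
$r\le1/2$, note that $U_z^{k+j}$ contains $g(r\D)$ and omits a point
$g(\zeta)$ with $|\zeta|=r$. So \eqref{eq::growth} shows that
$\inrad(z;U_z^{k+j})/(r\,g'(0))$ lies between $(1+r)^{-2}$ and $(1-r)^{-2}$.
The logarithm of this ratio is $Y+W_k-R_{k+j}$, and $-2\log(1-r)\le3r$. This
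proves \eqref{eq::perturb}.

Let $Y_\pm=Y\pm3e^{-Y}$. By \eqref{eq::perturb},
\[
\P[W_k+Y_+\le\ell]\le\P[R_{k+j}\le\ell]\le\P[W_k+Y_-\le\ell]\,.
\]
Summing over $k\ge0$, using independence, and treating the first $j-1$ loops
by \eqref{eq::count}, we get
\begin{equation}\label{eq::sandwich}
\sum_{i=1}^{j-1}\P[W_i\le\ell-\log4]+\E[V(\ell-Y_+)]
\;\le\;u(D,z,\eps)\;\le\;j-1+\E[V(\ell-Y_-)]\,.
\end{equation}
The outer expressions depend only on $\ell$, $j$, and $\kappa$. For
$\ell\ge0$ we have $|V(\ell-y)-\nu(\ell-y)|\le C+\nu|y|$. Hence by
\eqref{eq::renewal} and dominated convergence, the outer expressions in
\eqref{eq::sandwich} equal
\[
\nu\ell+j-1+v_0-\nu\,\E[Y_\pm]+o(1)\qquad\text{as }\ell\to\infty\,.
\]
So the limit inferior of $\inf(u-\nu\ell)$ and the limit superior of
$\sup(u-\nu\ell)$, with the extrema taken over $(D,z,\eps)$ at fixed $\ell$,
are finite and differ by at most
$\nu\,\E[Y_+-Y_-]\le6\nu\,\E[e^{-T}]^j$. Letting $j\to\infty$ shows that they
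are equal.
\end{proof}

\section{A Sobolev space estimate}
\label{sec::sobolev}

Fix $s>1$. The Hilbert space $H^{-s}(\R^2)$ consists of the tempered
distributions $f$ for which
\[
\|f\|^2:=\int_{\R^2}|\widehat f(y)|^2\,(1+|y|^2)^{-s}\,dy<\infty\,,
\]
where $\widehat f(y)=\int e^{-2\pi i x\cdot y}f(x)\,dx$. Since $s>1$, the
weight is integrable, and so
\begin{equation}\label{eq::L1}
\|f\|\le C\,\|f\|_{L^1}\,.
\end{equation}
A distribution $f$ on $D$ lies in $\Hloc^{-s}(D)$ if
$\psi f\in H^{-s}(\R^2)$ for all $\psi\in C_c^\infty(D)$, and the seminorms
$\|\psi f\|$ define the topology. Multiplication by a test function is
bounded on $H^{-s}(\R^2)$. Thus a family of distributions converges in
$\Hloc^{-s}(D)$ as soon as its products with countably many nonnegative
$\psi$ converge in $H^{-s}(\R^2)$, provided that each compact subset of $D$
is contained in the set where one of them equals $1$.

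It is therefore enough to prove almost sure convergence for one $\psi$ at a
time. From now on we fix a nonnegative $\psi\in C_c^\infty(D)$ and let
$K=\supp\psi$. Positive constants $C$ and $c$ may depend on $\kappa$, $\mu$,
$s$, $D$, and $\psi$, but not on $z\in K$, $n$, or $\eps$.

\begin{lemma}\label{lem::sobolev}
Let $n\ge0$ and $\sigma\ge0$, and let $X$ be a real, jointly measurable
random field on $K$. Suppose that each $X(z)$ is determined by $\cF_n$ and
the weighted loops of later generations in $U_z^n$, and that
\[
\E[X(z)\mid\cF_n]=0\,,\qquad\E[X(z)^2\mid\cF_n]\le\sigma^2\,.
\]
Then $\E\|\psi X\|^2\le C\sigma^2\rho^n$.
\end{lemma}

\begin{proof}
On the event $\{w\notin U_z^n\}\in\cF_n$, the variables $X(z)$ and $X(w)$ are
conditionally independent given $\cF_n$, by (B). On the complementary event
we apply the conditional Cauchy--Schwarz inequality. This gives
$|\E[X(z)X(w)]|\le\sigma^2\,\P[w\in U_z^n]$. Hence, for every $y\in\R^2$,
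\[
\E\big|\widehat{\psi X}(y)\big|^2
\le C\iint_{K\times K}\big|\E[X(z)X(w)]\big|\,dw\,dz
\le C\sigma^2\int_K\E[\area(U_z^n\cap K)]\,dz\le C\sigma^2\rho^n
\]
by Lemma~\ref{lem::area}. Integrate against $(1+|y|^2)^{-s}\,dy$.
\end{proof}

\section{Compensated step nesting}
\label{sec::step}

For any weighted loop configuration, we define
\begin{equation}\label{eq::def_h}
h(\Gamma,\xi)=\lim_{n\to\infty}M_n
\end{equation}
if the functions $M_n$ of \eqref{eq::M} are defined almost everywhere, are
locally integrable, and converge as distributions. Otherwise we set
$h(\Gamma,\xi)=0$. We now show that this function has the properties stated
in Theorem~\ref{thm::step} and Theorem~\ref{thm::main}(ii).

\begin{proof}[Proof of Theorem~\ref{thm::step}]
The increment
\[
M_{n+1}(z)-M_n(z)=\xi_{\cL_z^{n+1}}-m\nu\,\big(W_{n+1}(z)-W_n(z)\big)
\]
is determined by $U_z^n$ and the weighted loops of later generations in it.
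Given $\cF_n$, it has mean $m-m\nu\,\E[T]=0$ and variance
$\Var\mu+m^2\nu^2\Var T$. In particular
\begin{equation}\label{eq::M_var}
\E[M_n(z)^2]\le Cn\,,
\end{equation}
so $M_n$ is almost surely locally integrable. By Lemma~\ref{lem::sobolev},
\[
\E\sum_{n\ge0}\|\psi(M_{n+1}-M_n)\|\le C\sum_{n\ge0}\rho^{n/2}<\infty\,.
\]
Thus $\psi M_n$ converges almost surely in $H^{-s}(\R^2)$. So $M_n$ converges
almost surely in $\Hloc^{-s}(D)$, and its limit is $h(\Gamma,\xi)$ by
\eqref{eq::def_h}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::main}(ii)]
A conformal map $\varphi$ carries the loops and cells around $z$ to those
around $\varphi(z)$, and it multiplies both $\CR(z;D)$ and $\CR(z;U_z^n)$ by
$|\varphi'(z)|$. Hence the sequence \eqref{eq::M} for $(\varphi(\Gamma),\xi)$
is exactly $M_n\circ\varphi^{-1}$. On the almost sure event that $M_n\to h$,
we have $M_n\circ\varphi^{-1}\to h\circ\varphi^{-1}$ as distributions, for
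all $\varphi$ at once.
\end{proof}

\section{Convergence to the nesting field}
\label{sec::conv}

It remains to prove Theorem~\ref{thm::main}(i). We begin by comparing
$h_\eps$ with $M_n$ for a single $\eps$.

\begin{proposition}\label{prop::compare}
Let $\eps=e^{-t}$ and $n=\lfloor\sqrt t\rfloor$. There are a deterministic
function $\omega$, tending to $0$ as $t\to\infty$, and random variables
$Z_t\ge0$ such that for all large $t$,
\[
\|\psi(h_\eps-M_n)\|\le\omega(t)+Z_t\quad\text{almost surely,}\qquad
\E[Z_t]\le Ce^{-c\sqrt t}\,.
\]
\end{proposition}

\begin{proof}
Write $\cS_z(\eps)=\cS'(z)+\cS''(z)$, where $\cS'$ collects the loops of
generation at most $n$. Then $\cS'(z)$ is $\cF_n$-measurable. Given $\cF_n$,
the term $\cS''(z)$ is the weighted count around $B(z,\eps)$ for a
$\CLE_\kappa$ in $U_z^n$. Therefore
\begin{equation}\label{eq::cond}
\bar h(z):=\E[h_\eps(z)\mid\cF_n]
=\cS'(z)+m\,u(U_z^n,z,\eps)-m\,u(D,z,\eps)\,.
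\end{equation}
Note also that $|\log\CR(z;D)|\le C$ on $K$.

\smallskip\noindent\emph{The fluctuation about the conditional mean.}
The field $X=h_\eps-\bar h$ equals $\cS''-\E[\cS''\mid\cF_n]$. Since
$\CR(z;U_z^n)\le\CR(z;D)$, Lemma~\ref{lem::second} applied in $U_z^n$ gives
$\E[X(z)^2\mid\cF_n]\le Ct^2$. By Lemma~\ref{lem::sobolev},
\begin{equation}\label{eq::fluct}
\E\|\psi X\|\le Ct\rho^{n/2}\,.
\end{equation}

\smallskip\noindent\emph{The conditional mean at typical points.}
On the event $G_z=\{W_n(z)\le t/2\}$, we have
$\log(\CR(z;U_z^n)/\eps)\ge t/2-C$. For large $t$ this implies
$B(z,\eps)\subset U_z^n$, by \eqref{eq::quarter}, so that
$\cS'(z)=\sum_{k\le n}\xi_{\cL_z^k}$. Moreover, Lemma~\ref{lem::mean} applied
in $U_z^n$ and in $D$ gives
\[
u(U_z^n,z,\eps)-u(D,z,\eps)=-\nu W_n(z)+o(1)\,,
\]
where the error is bounded by a deterministic function of $t$ tending to $0$.
Comparing \eqref{eq::cond} with \eqref{eq::M}, we find a deterministic
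$\omega_0(t)\to0$ such that for all $z\in K$,
\begin{equation}\label{eq::good}
|\bar h(z)-M_n(z)|\le\omega_0(t)\qquad\text{on }G_z\,.
\end{equation}

\smallskip\noindent\emph{The conditional mean at other points.}
With $\lambda$ as in (C), Markov's inequality and $n\le\sqrt t$ give
$\P[G_z^c]\le\E[e^{\lambda T}]^n e^{-\lambda t/2}\le Ce^{-ct}$. By
Lemma~\ref{lem::second}, Jensen's inequality, and \eqref{eq::M_var}, both
$\bar h(z)$ and $M_n(z)$ have second moment at most $Ct^2$. So by
Cauchy--Schwarz,
\begin{equation}\label{eq::bad}
\E\big[|\bar h(z)-M_n(z)|\,\one_{G_z^c}\big]\le Ct\,e^{-ct}\,.
\end{equation}

Now \eqref{eq::L1} and \eqref{eq::good} give
$\|\psi(h_\eps-M_n)\|\le C\omega_0(t)+Z_t$, where
\[
Z_t=\|\psi X\|+C\int_K|\bar h(z)-M_n(z)|\,\one_{G_z^c}\,dz\,.
\]
The bound on $\E[Z_t]$ follows from \eqref{eq::fluct} and \eqref{eq::bad}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::main}(i)]
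We must show that almost surely $\psi h_\eps\to\lim_n\psi M_n=\psi h$. Both
$h_\eps$ and $M_n$ are the difference of the corresponding fields for the
weights $\max(\xi_\cL,0)$ and $\max(-\xi_\cL,0)$. So we may assume that the
weights are nonnegative.

Let $t_i=\sqrt i$ and $\eps_i=e^{-t_i}$. Since
$\sum_i e^{-c\,i^{1/4}}<\infty$, the variables of
Proposition~\ref{prop::compare} satisfy $Z_{t_i}\to0$ almost surely. Together
with Theorem~\ref{thm::step}, the proposition then gives
\begin{equation}\label{eq::subseq}
\|\psi(h_{\eps_i}-h)\|\to0\qquad\text{almost surely.}
\end{equation}

To fill in the gaps, let $\Delta_i(z)=\cS_z(\eps_{i+1})-\cS_z(\eps_i)$. For
$\eps_{i+1}\le\eps\le\eps_i$ we have
$0\le\cS_z(\eps)-\cS_z(\eps_i)\le\Delta_i(z)$, and hence
\[
|h_\eps-h_{\eps_i}|\le\Delta_i+\E[\Delta_i]
=(h_{\eps_{i+1}}-h_{\eps_i})+2\,\E[\Delta_i]\,.
\]
Multiplying by $\psi\ge0$ and using \eqref{eq::L1}, we obtain
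\[
\sup_{\eps_{i+1}\le\eps\le\eps_i}\|\psi(h_\eps-h_{\eps_i})\|
\le C\ang{h_{\eps_{i+1}}-h_{\eps_i},\psi}+C\sup_{z\in K}\E[\Delta_i(z)]\,.
\]
The first term on the right tends to $0$ almost surely, as we see by pairing
\eqref{eq::subseq} with a test function equal to $1$ on $K$. The second tends
to $0$ because, by Lemma~\ref{lem::mean},
$\E[\Delta_i(z)]=m\nu(t_{i+1}-t_i)+o(1)$ uniformly on $K$, and
$t_{i+1}-t_i\to0$. With \eqref{eq::subseq}, this proves that
$\|\psi(h_\eps-h)\|\to0$ almost surely as $\eps\to0$.
\end{proof}

The proof of Theorem~\ref{thm::main} is now complete. The next remark shows
that part~(ii) remains true, simultaneously for all $\varphi$, if one
computes the field of $\varphi(\Gamma)$ from balls rather than from
\eqref{eq::def_h}.

\begin{remark}
Let $\cS^\varphi$ and $h^\varphi_\eps$ be defined by \eqref{eq::h_eps} for
$(\varphi(\Gamma),\xi)$. Then almost surely
$\ang{h^\varphi_\eps\circ\varphi,f}\to\ang{h,f}$ for all $\varphi$ and all
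$f\in C_c^\infty(D)$. By linearity we may assume that $f$ and the weights are
nonnegative. Let $\eta>0$, and suppose first that
$\theta e^{-\eta}<|\varphi'|<\theta e^{\eta}$ on $\supp f$ for some constant
$\theta$. For small $\eps$ and $z\in\supp f$, inclusion of balls gives
\[
\cS_z(e^{\eta}\eps/\theta)\le\cS^\varphi_{\varphi(z)}(\eps)
\le\cS_z(e^{-\eta}\eps/\theta)\,,
\]
and likewise for the expectations. By Lemma~\ref{lem::mean}, the expectations
of the outer terms differ by $2m\nu\eta+o(1)$. So on the event that
$h_\eps\to h$,
\[
\limsup_{\eps\to0}\big|\ang{h^\varphi_\eps\circ\varphi,f}-\ang{h,f}\big|
\le2m\nu\eta\int f\,.
\]
A partition of unity extends this bound to all $f\ge0$, and we let
$\eta\to0$.
\end{remark}

\section{Further questions}
\label{sec::questions}

\noindent\textbf{Question 1.} The definitions of $h_\eps$ and $M_n$ require
only that $\mu$ have a finite mean. What is the weakest moment condition
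under which they converge almost surely?

\smallskip\noindent\textbf{Question 2.} The martingale increments of $M_n$
are orthogonal, so the covariance of $h$ is a sum over generations. Each term
involves only the weights and conformal radii seen from two points. Can this
sum be evaluated explicitly when $m\ne0$?

\section*{Notation}

\begin{itemize}
\item $m$ is the mean of the weight law $\mu$, and $\nu=1/\E[T]$
(Sections~\ref{sec::intro} and~\ref{sec::cle}).
\item $\cL_z^n$ and $U_z^n$ are the loop and the cell of generation $n$
around $z$, and $\cF_n$ records the first $n$ generations with their weights
(Section~\ref{sec::cle}).
\item $W_n(z)=\log(\CR(z;D)/\CR(z;U_z^n))$, and $V$ is the renewal function
of this walk (Section~\ref{sec::mean}).
\item $\cN_z(\eps)$ and $\cS_z(\eps)$ are the plain and weighted loop counts
around $B(z,\eps)$, and $u(D,z,\eps)=\E[\cN_z(\eps)]$.
\item $h_\eps$, $M_n$, and $h$ are defined in \eqref{eq::h_eps},
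\eqref{eq::M}, and \eqref{eq::def_h}.
\item $\rho$ is the rate in Lemma~\ref{lem::area}, and $\|\cdot\|$ is the
norm of $H^{-s}(\R^2)$.
\end{itemize}

\end{document}
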